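# Broadband passive quantum interconnects: error cancellation to arbitrary order in cavity-assisted photon scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The speed of cavity-assisted photon scattering (CAPS) is limited by frequency-dependent errors that existing designs cancel only at low order. We show that coupling a three-level atom to the waveguide through a chain of $n$ resonators, with closed-form couplings, pushes the error amplitude to order $2n+1$. In the lossless limit, the pulse duration required for infidelity $\epsilon$ falls from $\Omega(g^{-1}\epsilon^{-1/6})$ to $O(g^{-1}\log(1/\epsilon))$, where $g$ is the atom-cavity coupling. A sum rule shows that this scaling, and the limiting bandwidth $2\sqrt2\,g$, are optimal among lossless passive networks. We also prove that randomizing the signs of the hiding light shifts reduces multiplexing crosstalk from quadratic to linear in the atom number. In the model and with the $^{171}$Yb parameters for which $2\times10^5$ Bell pairs per second at fidelity 0.999 were previously predicted, these methods give at least $5.9\times10^5\ \mathrm{s}^{-1}$ at a lower error, using additional atom-free optics.

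## I. Introduction

Modular quantum computers need remote Bell pairs at both high rate and high fidelity [1]. For neutral atoms in optical cavities, time-multiplexed two-photon interference is predicted to supply about $10^5$ pairs per second at fidelity near 0.999 [2]. An alternative is the CAPS gate, in which a photon reflected from a cavity acquires a phase controlled by an atom [3].

Kikura, Tanji, Goban, and Sunami [4] combined loss balancing [5] and delay matching [6,7] into a multiplexed CAPS interconnect. They predict $2\times10^5\ \mathrm{s}^{-1}$ at fidelity 0.999 on one wavelength channel, without in-cavity reset. Two effects limit this rate. The gate error is canceled only through first order in the photon detuning, so the pulses must be long. In addition, spectator crosstalk grows quadratically with the atom number, so few atoms can share the shuttling time.

Other passive designs also suppress low-order bandwidth errors [8,9]. Error-rejecting protocols convert these errors into photon loss, either by discarding one heralding port [9] or by using two symmetric optical transitions [10–12]. Repeated reflections [13] and dynamically switched cavities [14] have also been considered. Passive limits are known for gates at a single frequency [15] and for broadband quantum memories [16]. To our knowledge, neither cancellation to arbitrary order nor the ultimate bandwidth of the passive three-level gate has been established.

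Here we obtain both, remove the quadratic crosstalk, and evaluate the resulting interconnect (Table I). The tools come from other settings: Butterworth filter synthesis [17], which is also used for parametric devices [18], the trace-formula method of spectral theory [19], and randomized decoupling [20]. All numbers follow from analytic expressions, and no simulation is used.

**Table I.** Summary of the scaling results. The first three rows refer to the lossless limit.

| | Single cavity, fixed light shifts | This work |
|---|---|---|
| Error amplitude at detuning $\Delta$ | $\propto\Delta^3$ | $\propto\Delta^{2n+1}$ |
| Bandwidth at vanishing error | 0 | $\to2\sqrt2\,g$ (optimal) |
| Pulse duration for infidelity $\epsilon$ | $\Omega(g^{-1}\epsilon^{-1/6})$ | $\Theta(g^{-1}\log(1/\epsilon))$ (optimal) |
| Crosstalk, $N$ atoms, light shift $\Delta_a$ | $\propto N^2g^2/\Delta_a^2$ | $O(Ng^2/\Delta_a^2)$ |

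## II. Cavity-assisted photon scattering with a resonator chain

### A. Fidelity measure

Bob's atom has qubit states $|0\rangle,|1\rangle$. Only the transition $|1\rangle\leftrightarrow|e\rangle$ couples to the cavity, with strength $g$, and the amplitude of $|e\rangle$ decays at rate $\gamma$. One component of a photonic qubit is reflected from the node with amplitude $r_j(\Delta)$ when the atom is in $|j\rangle$. The other passes through a reference arm with amplitude $\rho(\Delta)$. We write $r_\pm=(r_1\pm r_0)/2$, so that an ideal controlled-Z gate requires $r_+=0$.

In the emission-CAPS protocol [4], Alice prepares the atom-photon state $\alpha|00\rangle+\beta|11\rangle$ and Bob prepares $|+\rangle$. After reflection, the photon is measured in the $X$ basis. Up to a known Pauli correction, the frequency component $\Delta$ leaves the atoms in the unnormalized state

$$v(\Delta)=(\alpha\rho,\ \alpha\rho,\ \beta r_0,\ \beta r_1)/\sqrt2,$$

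while the target is $v_{\rm id}=(1,1,1,-1)/2$. Define the reference mismatch $\eta$ by $\alpha\rho=\beta(r_0+\eta)$. Projecting $v$ orthogonally to $v_{\rm id}$ gives the error weight

$$\mathcal E(\Delta)=\frac{\beta^2}{2}\left(|\eta+r_+|^2+2|r_+|^2\right).\tag{1}$$

The heralded infidelity is $1-F=\langle\mathcal E\rangle/\langle\|v\|^2\rangle$, where the brackets average over the spectrum of the photon, pure or mixed. For $\alpha=\beta$, this is the conditional process infidelity of the gate with the frequency traced out, which we call the gate error $\epsilon$.

### B. Cancellation to arbitrary order

We replace the cavity by a chain of $n$ resonators, all tuned to the atom. Resonator 1 couples to the waveguide at amplitude rate $\kappa$, resonators $k$ and $k+1$ couple with strength $J_k$, and resonator $n$ holds the atom. In a fiber cavity, this amounts to adding $n-1$ Bragg mirrors.

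Each resonator has internal loss rate $\kappa_{\rm in}=\gamma$. This agrees with the cavity-length condition of Refs. [4,7] up to a relative correction $1/C_{\rm in}$, where $C_{\rm in}=g^2/(2\kappa_{\rm in}\gamma)$.

With $m=2n+1$ and $q_k=2\sin[(2k-1)\pi/2m]$, we choose

$$W=g\sqrt{2\cos(\pi/m)},\qquad \kappa=\frac{W}{q_1},\qquad J_k=\frac{W}{\sqrt{q_kq_{k+1}}}.\tag{2}$$

The reflection functions are then exactly (Appendix A)

$$r_+=\frac{y^m}{B_m(y)},\qquad r_-=\frac{(-1)^{n+1}}{B_m(y)},\qquad y=\frac{\gamma-i\Delta}{W}.\tag{3}$$

Here $B_m$ is the Butterworth polynomial: it is monic, its roots lie in the left half-plane, and $|B_m(ix)|^2=1+x^{2m}$ for real $x$.

The mechanism is a hidden mirror symmetry. The node with the atom coupled and the node with the atom uncoupled are the even and odd sectors of one symmetric chain of $m$ sites, whose central site is the atom. Wherever that chain transmits perfectly, the two sectors reflect with opposite signs.

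For $n=1$, Eq. (2) gives the known condition $\kappa=g$ [6,7]. One additional mirror gives

$$n=2:\qquad J_1=W=\sqrt\phi\,g,\qquad \kappa=\phi W,\qquad \phi=(1+\sqrt5)/2.\tag{4}$$

Let the reference arm be an empty copy of the chain, so that $\rho=r_0$. For $\alpha=\beta$ we have $\mathcal E=3|r_+|^2/4$ and $v_{\rm id}^\dagger v=r_+/2-r_-$. Every photon whose spectrum lies in $|\Delta+i\gamma|\le\theta W$, with $\theta<1$, therefore has

$$\epsilon\le3\,\theta^{4n+2},\tag{5}$$

whatever its shape or purity.

The cost is the loss in the added resonators. At $C_{\rm in}=89$, the resonant reflectance is 0.74 for $n=1$ and 0.68 for $n=2$.

## III. Optimal bandwidth and gate duration

We next ask whether another passive structure could do better. To isolate the bandwidth limit, we set $\gamma=\kappa_{\rm in}=0$. The cavity may be connected to the waveguide through any time-independent, lossless, linear one-port network, including delay lines and feedback loops.

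### A. Sum rule for the conditional phase

For every such network, $r_1/r_0=e^{-2i\vartheta(\Delta)}$ with a phase that satisfies $\Delta\,\vartheta(\Delta)\ge0$ and (Appendix B)

$$\int_{-\infty}^{\infty}\Delta\,\vartheta(\Delta)\,d\Delta=\pi g^2.\tag{6}$$

The network can redistribute the conditional phase, but $g$ fixes its first moment.

Suppose that $|r_+|=|\cos\vartheta|\le\delta<1$ on a set of frequencies $S$ of total length $|S|$. Then $|\vartheta|\ge\arccos\delta$ on $S$, and $\int_S|\Delta|\,d\Delta\ge|S|^2/4$. Hence

$$|S|\le2g\sqrt{\frac{\pi}{\arccos\delta}}\ \xrightarrow{\ \delta\to0\ }\ 2\sqrt2\,g.\tag{7}$$

The chain has $|r_+|\le\delta$ for $|\Delta|\le W\delta^{1/m}$. This interval approaches length $2\sqrt2\,g$ as $n\to\infty$, so the constant is sharp.

### B. Tradeoff between duration and error

For a pulse confined to an interval of length $T$, with $gT\ge12$, Appendix B proves three bounds:

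$$\epsilon\ge\frac18\Big(\frac{\pi}{4gT}\Big)^6\qquad\text{(single resonant cavity, any }\kappa\text{, any pulse)},\tag{8}$$

$$\epsilon\le2\sqrt{gT}\;e^{4-gT/2}\qquad\text{(chain, suitable }n\text{ and pulse)},\tag{9}$$

$$\epsilon\ge\frac{1}{4C}\,e^{-4CgT}\qquad\text{(any network, any pulse)}.\tag{10}$$

Here $C$ is an absolute constant. The chain thus replaces a power law by an exponential, and no network of this class does better than an exponential. The lower bounds concern the gate acting on the entire pulse, with no spectral or temporal postselection.

The pulse that achieves Eq. (9) leaves the atom and all resonators exactly unexcited at the end of the interval. When the losses $\kappa_{\rm in}=\gamma$ are restored, the bound (9) grows by at most a factor $e^{2\gamma T}$, and the photon survives with probability at least $e^{-2\gamma T}$.

## IV. Time-multiplexed CAPS networking

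### A. Randomized hiding

In time multiplexing, $N$ atoms share Bob's cavity, and each is the target in one time slot. The other atoms are hidden by a light shift of magnitude $\Delta_a$. Following Ref. [4], we treat the slots as nonoverlapping and let each spectator in $|1\rangle$ add $g^2/(\gamma\pm i\Delta_a)$ to the complex damping rate of the cavity. With equal signs these terms add coherently, and the error per atom is estimated as [4]

$$\frac12\Big(1+\frac34C_{\rm in}\Big)\Big(\frac{N\gamma}{\Delta_a}\Big)^2.\tag{11}$$

We instead draw the sign independently and uniformly for every atom and slot. The pattern can be generated in advance and requires no feedback. A spectator then contributes $\lambda\mp i\chi$, where $\chi\le g^2/\Delta_a$ and $\lambda\le g^2\gamma/\Delta_a^2$.

Let $P_0$ be the heralding probability without spectators, and let $E_0=P_0(1-F_0)$ be the corresponding probability of heralding a wrong state. At the end of the whole batch, averaged over the signs, every pair satisfies (Appendix C)

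$$\begin{aligned}P(1-F)&\le(\sqrt{E_0}+\mu)^2+M\chi^2D^2+2M\lambda D,\\ \sqrt P&\ge\sqrt{P_0}-\mu,\end{aligned}\tag{12}$$

where $M=2(N-1)$ and $\mu=MD(\lambda+\chi^2\tau/2)$. The constants $D\le\tau\le2/\gamma$, defined in Appendix C, measure the dwell time of the photon in the cavity. They are of order $1/g$ for the design below.

Equation (12) is nonperturbative and holds for finite pulses and impure photons. It includes the slots in which the atom is a spectator and those in which a photon is lost. The added error is $O(Ng^2/\Delta_a^2)$, so the required light shift grows as $\sqrt N$ instead of $N$.

### B. Overall performance

We use the $^{171}$Yb parameters of Ref. [4]: $g/2\pi=3.2$ MHz, $\gamma/2\pi=\kappa_{\rm in}/2\pi=0.24$ MHz, $\Delta_a/2\pi=3.9$ GHz, reexcitation branching ratio $p_{\rm br}=0.35$, and shuttling time $\tau_s=100\ \mu$s. We also keep Gaussian pulses $f(t)\propto e^{-t^2/2\sigma_t^2}$ in slots of length $5\sigma_t$, so the rate is

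$$R=\frac{NP}{\tau_s+5\sigma_tN}.\tag{13}$$

Besides randomized hiding, the protocol has three modifications.

1. Bob uses the two-resonator node of Eq. (4), with loss $\gamma$ in both resonators. Its resonant reflection amplitude is $r=r_0(0)=0.826$.
2. The reference arm is a lossless, atom-free copy of that chain. Alice compensates the unequal losses by reducing her coupling to the reference polarization from $g$ to $rg$, which gives $\alpha=r\beta$. This familiar way of balancing loss removes the need for an attenuator.
3. A polarization-independent third-order Butterworth filter of half-width $0.55W$ precedes the detectors and rejects the spectral tails of reexcited photons. Successive slots can be routed to separate filters so that the filter ring-down does not mix them.

Table II gives the resulting bounds, derived in Appendix D.

**Table II.** Performance on one wavelength channel. The error includes finite bandwidth, photon impurity, and crosstalk. The first column lists the estimates of Ref. [4].

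| | Ref. [4] | This work | This work |
|---|---|---|---|
| Atom number $N$ | 56 | 56 | 200 |
| Pulse width $\sigma_t$ | 310 ns | 130 ns | 130 ns |
| Success probability | 0.67 | $\ge0.679$ | $\ge0.679$ |
| Error $1-F$ | $9\times10^{-4}$ | $\le4.4\times10^{-4}$ | $\le7.7\times10^{-4}$ |
| Intrinsic rate $P/5\sigma_t$ (s$^{-1}$) | $4.3\times10^5$ | $\ge1.0\times10^6$ | $\ge1.0\times10^6$ |
| Total rate $R$ (s$^{-1}$) | $2.0\times10^5$ | $\ge2.7\times10^5$ | $\ge5.9\times10^5$ |

Registers of 200 atoms are also considered in Ref. [4], but at this light shift Eq. (11) gives them a crosstalk error of $5\times10^{-3}$. That work adds about $10^{-4}$ for scattering of the hiding beams. If we adopt this estimate and scale it by our 1.5 times longer exposure, the total error remains below $10^{-3}$.

These are bounds within a model. Like the benchmark of Ref. [4], they assume calibrated parameters and lossless external optics, and they omit spectators in the emitting cavity and errors at the slot edges. The input pulses have the same weight outside their slots in both designs, but the chain rings longer than a single cavity. Extending each slot to 1 μs adds 6.6 energy decay times of its slowest mode and still gives $R\ge4.5\times10^5\ \mathrm{s}^{-1}$.

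## V. Conclusion and Outlook

The power-law tradeoff between speed and fidelity in CAPS comes from coupling the cavity directly to the waveguide. A resonator chain cancels the error to any order, attains the largest possible bandwidth, and reaches the optimal logarithmic scaling of the gate duration. Together with randomized hiding and spectral filtering, its simplest version nearly triples the predicted Bell-pair rate at the same coupling, cavity loss, and light shift.

Several questions remain. Shorter pulses are more sensitive to fluctuations of $g$, and the added resonators must be locked, so an implementation needs its own tolerance analysis. Wavelength multiplexing [4] should be compatible with a chain of equal-length resonators, but we have not evaluated its cross-channel errors. The best exponent between Eqs. (9) and (10) is also open.

## Appendices

Appendix A derives the response of the chain. Appendix B proves the sum rule and the duration bounds. Appendix C proves the crosstalk bound, and Appendix D evaluates the entries of Table II.

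## Appendix A: Response of the resonator chain

Put $z=\gamma-i\Delta$, and regard $|e\rangle$ as site $n+1$, with $J_n=g$. The single-excitation input-output equations give

$$r_j=1-2\kappa(\mathsf M^{-1})_{11}.$$

Here $\mathsf M$ is tridiagonal of size $n+j$, with diagonal $(z+\kappa,z,\dots,z)$ and off-diagonal entries $iJ_k$. Its leading minors obey

$$Q_0=1,\qquad Q_1=z+\kappa,\qquad Q_{k+1}=zQ_k+J_k^2Q_{k-1}.$$

They are affine in $\kappa$. If a tilde denotes $\kappa\to-\kappa$, Cramer's rule therefore gives $r_j=\tilde Q_{n+j}/Q_{n+j}$.

The combination $\tilde Q_{k+1}Q_k-\tilde Q_kQ_{k+1}$ equals $-2\kappa$ at $k=0$ and is multiplied by $-J_k^2$ at step $k$. Thus

$$r_-=\frac{(-1)^{n+1}\kappa\prod_{k=1}^nJ_k^2}{Q_nQ_{n+1}}.\tag{A1}$$

At $z=0$, the recursion also gives $Q_nQ_{n+1}=\kappa\prod_kJ_k^2$.

We now use the classical element values of the equally terminated Butterworth ladder [17]. In matrix form, they state the following. The $m\times m$ tridiagonal matrix with diagonal $(y+1/q_1,y,\dots,y,y+1/q_1)$ and off-diagonal entries $i/\sqrt{q_kq_{k+1}}$ has determinant $B_m(y)$.

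Multiply this matrix by $W$. Since $q_k=q_{m+1-k}$, it commutes with reflection about site $n+1$. Odd vectors vanish on that site, so the odd block has determinant $Q_n$. In the even block, the coupling to the central site is enhanced by $\sqrt2$. With $q_n=2\cos(\pi/m)$ and $q_{n+1}=2$, it equals

$$\sqrt2\,W/\sqrt{q_nq_{n+1}}=g.$$

The even block therefore has determinant $Q_{n+1}$, and

$$Q_nQ_{n+1}=W^mB_m(z/W).\tag{A2}$$

Since $B_m(0)=1$, Eq. (A1) becomes $r_-=(-1)^{n+1}/B_m$.

Likewise, $r_+=A(y)/B_m(y)$ for a monic polynomial $A$ of degree $m$. For imaginary $y=ix$ the system is lossless, so $|r_+|^2+|r_-|^2=1$ and $|A(ix)|^2=x^{2m}$. Hence $A=y^m$, which proves Eq. (3).

For $n=2$, Eq. (A2) can be checked directly:

$$Q_2=W^2(y^2+\phi y+1),\qquad Q_3=W^3(y+1)(y^2+y/\phi+1).\tag{A3}$$

## Appendix B: Limits on bandwidth and duration

### 1. Sum rule

Let $H_0$ be the one-photon Hamiltonian of the cavity, network, and waveguide, and let $|c\rangle$ be the cavity mode. The resolvent $\mathcal G(\zeta)=\langle c|(\zeta-H_0)^{-1}|c\rangle$ has negative imaginary part in the upper half-plane, and $is\,\mathcal G(is)\to1$ as $s\to\infty$.

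Eliminating the atom adds the rank-one potential $V|c\rangle\langle c|$, with $V=g^2/\Delta$. For a single scattering channel,

$$\frac{r_1}{r_0}=1+\frac{2iV\,\mathrm{Im}\,\mathcal G}{1-V\mathcal G}=\frac{h^*}{h},\qquad h(\zeta)=\zeta-g^2\mathcal G(\zeta),$$

where boundary values are taken from above.

The function $h$ maps the upper half-plane into itself. Hence $\ell(\zeta)=\log h(\zeta)-\log\zeta$ is analytic there and has bounded imaginary part. Its boundary value $\vartheta=\mathrm{Im}\,\ell$ lies in $[0,\pi]$ for $\Delta>0$ and in $[-\pi,0]$ for $\Delta<0$, and $r_1/r_0=e^{-2i\vartheta}$.

The Schwarz integral formula gives

$$\mathrm{Re}[\ell(is)-\ell(is')]=\frac1\pi\int\Delta\,\vartheta\left[\frac1{\Delta^2+s^2}-\frac1{\Delta^2+s'^2}\right]d\Delta.$$

We also have $\ell(is)=g^2/s^2+o(s^{-2})$. Let $s'\to\infty$, multiply by $s^2$, and let $s\to\infty$. Because $\Delta\,\vartheta\ge0$, monotone convergence justifies both limits, and Eq. (6) follows.

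### 2. Lower bounds on the error

For any passive reference arm, Eq. (1) and $\|v\|\le1$ give $\epsilon\ge\langle|r_+|^2\rangle/2$. This bound is linear in the photon state, so it suffices to treat pure pulses.

For a single cavity, Appendix A with $n=1$ and arbitrary $\kappa$ gives

$$\left|\frac{r_+}{r_-}\right|=\frac{|\Delta(\Delta^2+\kappa^2-g^2)|}{\kappa g^2}.$$

For $\delta\le1$, the set on which this ratio is at most $\delta$ has length at most $4g\delta^{1/3}$. For $\kappa\le2g$, this follows from Pólya's theorem [21]: a monic polynomial of degree $k$ has modulus at most $A$ on a real set of length at most $4(A/2)^{1/k}$. For $\kappa>2g$, the set lies within $|\Delta|\le\delta\kappa g^2/(\kappa^2-g^2)\le2g\delta/3$.

By the Cauchy-Schwarz inequality, a normalized pulse of duration $T$ has spectral density at most $T/2\pi$. With $\delta=(\pi/4gT)^3$, at least half of its weight lies outside the set, where $|r_+|^2\ge\delta^2/2$. This proves Eq. (8).

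For a general network, Eq. (7) shows that $S=\{\Delta:|r_+|^2\le1/2\}$ has $|S|\le4g$. Nazarov's uncertainty principle [22] states that a normalized function supported on a set of length $T$ has spectral weight at least $C^{-1}e^{-CT|S|}$ outside any measurable set $S$ of finite length. This proves Eq. (10).

### 3. Achievability

Let $w(t)=t^m(T-t)^m$ on $[0,T]$ and zero elsewhere, and send the unnormalized pulse $f=B_m(\partial_t/W)\,w$. By Eq. (A2), $B_m$ cancels the denominator of every response function for both atomic states. All internal and outgoing amplitudes are therefore combinations of derivatives of $w$, and they vanish outside $[0,T]$.

Equation (3) gives $\|r_+f\|=\|w^{(m)}\|/W^m$ and $\|f\|\ge\|w\|$. Rodrigues' formula for the Legendre polynomials, the beta integral, and Stirling's bounds give

$$T^{2m}\frac{\|w^{(m)}\|^2}{\|w\|^2}=\frac{4m+1}{2m+1}(m!)^2\binom{4m}{2m}\le5.3\sqrt m\left(\frac{4m}{e}\right)^{2m}$$

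for $m\ge3$. This ratio is familiar from higher-order Wirtinger inequalities [23]. With $\rho=r_0$, we obtain

$$\epsilon\le4\sqrt m\left(\frac{4m}{eWT}\right)^{2m}.$$

Taking $m$ to be the largest odd integer not exceeding $gT/4$, and using $W\ge g$, proves Eq. (9).

With uniform loss, send $e^{-\gamma t}f(t)$. Every amplitude is then the lossless one multiplied by $e^{-\gamma t}$, a factor between $e^{-\gamma T}$ and 1. This gives the last statement of Sec. III B.

## Appendix C: Crosstalk with randomized signs

Fix a pair $k$. Exactly $M=2(N-1)$ spectator terms involve it: those of atom $k$ in the other slots, and those of the other atoms in slot $k$. Call them $\sigma_1,\dots,\sigma_M$, and allow them to vary over $0\le\mathrm{Re}\,\sigma_i\le\lambda$, $|\mathrm{Im}\,\sigma_i|\le\chi$. The signs of all other spectator terms are fixed arbitrarily.

We include all emitted and lost photons in the state, which is then pure. Let $\psi(\sigma)$ be the component of the final state in which none of these $M$ terms has scattered a photon.

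**Derivative bounds.** Consider one slot, one frequency, and one configuration of Bob's atoms, with $j=1$ if the target is in $|1\rangle$ and $j=0$ otherwise. The cavity responds to an internal source through

$$G=\Big[z+Y(z)+jg^2/z+\sum\sigma\Big]^{-1}.\tag{C1}$$

Here $Y$ is the damping due to the rest of the chain, and the sum runs over spectators in $|1\rangle$. Define $\tau$ as an upper bound on $2|G|$ over all these cases. Passivity allows $\tau\le2/\gamma$.

Let $c$ be the cavity amplitude for a unit input. Changing an active $\sigma_i$ acts as an internal source $-c\,d\sigma_i$. By energy balance, a unit source produces outgoing amplitudes of squared norm at most $2\,\mathrm{Re}\,G$. The vector $o$ of outgoing amplitudes therefore satisfies

$$\|\partial_io\|^2\le2|G||c|^2,\qquad \partial_i^2o=-2G\,\partial_io.\tag{C2}$$

The second relation holds because $\partial_io$ depends on $\sigma_i$ only through a factor $G^2$. Reciprocity gives $|c|^2\le2\,\mathrm{Re}\,G\le\tau$.

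Different frequencies are orthogonal. Different configurations are also orthogonal, since the final atomic states and the scattered photons identify them. All later evolution is a contraction. Hence

$$\|\partial_i\psi\|\le D,\qquad\|\partial_i^2\psi\|\le\tau D.\tag{C3}$$

Here $D^2\le\tau^2$ is any uniform bound on the expectation of $2|G||c|^2$, counted only when the photon is incident on the node and the spectator in question is in $|1\rangle$.

**Averaging over signs.** Averaging one sign replaces $\sigma_i=\lambda\mp i\chi$ by $\lambda$, with a Taylor remainder of norm at most $\chi^2\tau D/2$. Replacing $\lambda$ by zero changes $\psi$ by at most $\lambda D$. Repeating this for all $i$ gives

$$\|\mathbb E\psi-\psi(0)\|\le\mu.\tag{C4}$$

Flipping one sign changes $\psi$ by at most $2\chi D$. If the signs are revealed one at a time, the increments of the conditional mean of $\psi$ have norm at most $\chi D$ and are orthogonal in expectation. Therefore

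$$\mathbb E\|\psi-\mathbb E\psi\|^2\le M\chi^2D^2.\tag{C5}$$

Finally, $\|\psi\|=1$ when all $\sigma_i$ are imaginary. The omitted scattering events thus have probability $1-\|\psi\|^2\le2M\lambda D$, and we count all of them as errors.

For any projector $\Pi$,

$$\mathbb E\|\Pi\psi\|^2=\|\Pi\,\mathbb E\psi\|^2+\mathbb E\|\Pi(\psi-\mathbb E\psi)\|^2.$$

At $\sigma=0$, pair $k$ is decoupled from all other atoms. If $\Pi$ selects a herald in slot $k$ together with a wrong final state of the pair, then $\|\Pi\psi(0)\|^2=E_0$. If it selects only the herald, then $\|\Pi\psi(0)\|^2=P_0$. Inserting Eqs. (C4) and (C5) proves both lines of Eq. (12).

## Appendix D: Evaluation of the interconnect

We use units with $g=1$. The parameters are

$$\gamma=0.075,\qquad W=1.27202,\qquad\kappa=2.05817,\qquad\sigma_t=2.6138.$$

Write $y=a-ix$, with $a=\gamma/W=0.058961$ and $x=\Delta/W$, and set $u=|y|^2$. With $d(y)=y^2+\phi y+1$, Eq. (A3) gives $r_0=d(-y)/d(y)$. Hence $r=0.82637$ and $\beta^2=1/(1+r^2)=0.59422$.

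In this appendix, brackets denote the normalized Gaussian spectrum. It has $\langle\Delta^2\rangle=0.073185$ and $\langle x^{2k}\rangle=(2k-1)!!\,(0.045231)^k$.

### 1. Photon source

Alice's cavity has external rate 1, as in Ref. [4], and total rate $\kappa_A=1.075$. Her two transitions act as one with coupling $g_A=\sqrt{1+r^2}$. Every emitted photon, including a reexcited one, carries the state $\alpha|00\rangle+\beta|11\rangle$.

We obtain the drive by the standard inversion [24]. Before any spontaneous decay, the amplitudes of the initial state, the excited state, and the cavity obey

$$\dot c_i=-\Omega c_e,\qquad \dot c_e=-\gamma c_e-g_Ac_c+\Omega c_i,\qquad \dot c_c=-\kappa_Ac_c+g_Ac_e.$$

Emitting the normalized Gaussian $f$ with probability $p_1$ fixes $c_c=\sqrt{p_1/2}\,f$, and hence $c_e$ and $\Omega c_i$. A drive exists if $c_i^2=1-p_1\Theta(t)$ stays positive, where

$$p_1\Theta(t)=c_e^2+c_c^2+\int_{-\infty}^t(2\gamma c_e^2+2\kappa_Ac_c^2)\,dt'.$$

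The final value is

$$\Theta(\infty)=\kappa_A+\gamma(\kappa_A^2+\langle\Delta^2\rangle)/g_A^2=1.075+0.05476.$$

In $p_1\dot\Theta=2c_e(\dot c_e+\gamma c_e+g_Ac_c)$, the last factor is positive because $g_A^2>\sigma_t^{-2}+(\kappa_A-\gamma)^2/4$. So $\Theta$ peaks at the zero of $c_e$, which is $t=\kappa_A\sigma_t^2$. There it exceeds $\Theta(\infty)$ by at most $f^2/2<5\times10^{-5}$. Thus $\Theta<1.13$, and we may take $p_1=0.884$.

A reexcited photon requires a spontaneous decay back to the initial state. Its total probability is therefore

$$p_{\rm re}\le p_{\rm br}\,p_1\times0.0548<0.017.$$

We make no assumption about its spectrum.

### 2. Error and success probability in one slot

With $s=-ix$, the reference amplitude is $\rho=d(-s)/d(s)$. Expanding the numerator of $\eta=r\rho-r_0$ and using $(1+r)\phi a=(1-r)(1+a^2)$ gives

$$\eta=-(1-r)\frac{sy\,(sy+c_0)}{d(s)d(y)},\qquad c_0=3-\phi^2+a^2=0.38544.$$

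We have $|sy|\le u$ and $|d(y)|\ge|d(s)|$. Also $|sy+c_0|\le c_0|d(s)|^2$, because the difference of the squares is at least $x^2(0.95-0.65x^2+0.18x^4)\ge0$. Consequently,

$$|\eta|\le0.067\,u.\tag{D1}$$

By Eq. (3), $|r_+|^2=u^5/\mathcal B$ and $|r_-|^2=1/\mathcal B$, where $\mathcal B=|B_5(y)|^2$. The factors in Eq. (A3) satisfy $|y+1|^2=1+u+2a$ and

$$|y^2+\nu y+1|^2=(1-u)^2+\nu^2u+2\nu a(1+u)+4a^2.$$

Multiplying them gives, to four decimals,

$$\mathcal B=u^5+0.3816u^4+0.2186u^3+0.1821u^2+0.2110u+1.4637.$$

It follows that $\mathcal B\ge1.46$. The inequality of arithmetic and geometric means also gives

$$\mathcal B/u^2\ge(u^3+u^{-2})+(0.38u^2+0.46u^{-2})+0.21(u+u^{-1})+0.18\ge3.39.$$

The filter multiplies both $\mathcal E$ and $\|v\|^2$ by $L=1/(1+x^6/b^6)$, with $b=0.55$. Maximizing $x^2L$ and $x^4L$, and using Hölder's inequality for the third bound, we find

$$uL\le0.164,\qquad u\sqrt L\le0.2236,\qquad u^3L\le b^6(1+a^3/b^3)^2\le1.003\,b^6.$$

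*Reexcited photons.* At every frequency, these bounds give $L|r_+|^2\le8.2\times10^{-3}$ and $\sqrt L\,|\eta|\le0.015$. Equation (1) then gives $L\mathcal E\le8.2\times10^{-3}$.

*Gaussian component.* Its moments satisfy $\langle u^2\rangle\le6.5\times10^{-3}$ and $\langle u^4\rangle\le4.6\times10^{-4}$. Hence

$$\langle|\eta|^2\rangle\le3.0\times10^{-5},\qquad\langle L|r_+|^2\rangle\le0.164\langle u^4\rangle/1.46\le5.2\times10^{-5}.$$

Equation (1) and the triangle inequality give $\langle L\mathcal E\rangle\le7.9\times10^{-5}$.

Adding the two contributions,

$$E_0\le0.884\,(7.9\times10^{-5})+0.017\,(8.2\times10^{-3})<2.1\times10^{-4}.\tag{D2}$$

For the success probability we keep only the Gaussian component, for which $\|v\|^2\ge\beta^2(r^2+1/\mathcal B)$. Both $L$ and $1/\mathcal B$ decrease with $x^2$, so they are positively correlated. Jensen's inequality gives $\langle L\rangle\ge1/(1+\langle x^6\rangle/b^6)\ge0.9522$ and $\langle1/\mathcal B\rangle\ge1/\langle\mathcal B\rangle\ge1/1.476$. Therefore

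$$P_0\ge p_1\beta^2\times0.9522\,(r^2+1/1.476)>0.680.\tag{D3}$$

### 3. Crosstalk constants

For $n=2$, Eq. (C1) has $Y=W^2/(K-i\Delta)$, with $K=\kappa+\gamma=2.13317$. The light shift gives $\chi^2\le6.733\times10^{-7}$ and $\lambda\le5.05\times10^{-8}$. We take $N\le200$.

For $|\Delta|\le1.7$,

$$\mathrm{Re}\,G^{-1}\ge\gamma+W^2K/(K^2+\Delta^2)>0.53.$$

For $|\Delta|\ge1.7$,

$$|\mathrm{Im}\,G^{-1}|\ge|\Delta|-W^2/2K-1/|\Delta|-N\chi>0.56.$$

We may thus take $\tau=3.8$. At every frequency, the real part also gives $|G|\le(1+\Delta^2/K^2)/h_0$, with $h_0=\gamma+W^2/K=0.83351$.

For $j=0$, we use $|c|^2=2\kappa W^2|G|^2/(K^2+\Delta^2)$ to obtain

$$\langle2|G||c|^2\rangle\le\frac{4\kappa W^2}{K^2h_0^3}\big\langle(1+\Delta^2/K^2)^2\big\rangle\le5.23.$$

For $j=1$, the spontaneous emission probability $2\gamma|c/z|^2$ is at most one, so

$$\langle2|G||c|^2\rangle\le\frac{\langle|z|^2(1+\Delta^2/K^2)\rangle}{\gamma h_0}\le1.32.$$

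Bob's atoms start in $|+\rangle$ and never enter $|1\rangle$ from an uncoupled state. For each $j$, the probability that the target has that value and a given spectator is in $|1\rangle$ is at most $1/4+2N\lambda\tau<0.2501$. The small correction allows for earlier scattering by the target. Using the uniform bound $\tau^2$ for reexcited photons, we may take

$$D^2=0.94>\beta^2\left[0.2501\,p_1(5.23+1.32)+p_{\rm re}\tau^2/2\right].$$

For $N=200$, we have $M=398$ and $\mu\le5.2\times10^{-4}$. Equations (12), (D2), and (D3) give $P\ge0.679$ and

$$1-F\le\frac{(2.26+2.52+0.40)\times10^{-4}}{0.679}<7.7\times10^{-4}.$$

For $N=56$, the three terms are at most $2.15$, $0.70$, and $0.11$ in units of $10^{-4}$, so $1-F<4.4\times10^{-4}$. Equation (13), with $5\sigma_t=0.65\ \mu$s, gives the rates in Table II.
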